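# Ground states of ion-bound polar-molecule clusters: The limiting evaporation curve and a one-tenth power law for the first magic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical ground states of the model of Shi, Chowdhury, Karpa and Pérez-Ríos for an ion surrounded by $n$ polar molecules. Their numerical work found plateaus in the evaporation energy and suggested a first magic number $4.4\Lambda^{1/8}$, where $\Lambda$ is the ratio of the ion–molecule and molecule–molecule core coefficients. We prove three results. First, whenever $n$ or $\Lambda$ is large, the evaporation energy follows a single closed-form curve. The steps between plateaus disappear, every cluster size is bound, and the evaporation energy decays as $n^{-4}$ in two dimensions and $n^{-8/3}$ in three. Second, in the weak-field, core-dominated model, an explicit finite-size criterion guarantees that the regular ring is the global minimum and gives its energy exactly. Third, in the full model, the first magic number is asymptotic to $\gamma_*\Lambda^{1/10}$, with a molecule-independent constant $5.83<\gamma_*<6.19$. The ring stops being the ground state while it is still mechanically stable.

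## I. Introduction

An ion in an ultracold gas can bind many neutral particles through its polarization potential and form a mesoscopic molecular ion [2,3]. Shi *et al.* [1] recently studied this process for polar molecules in a plane. With basin hopping and diffusion Monte Carlo they found concentric rings and a plateau-like evaporation energy, which becomes smoother for their largest clusters. They estimated the capacity of the first ring as

$$n_1\approx4.4\,\Lambda^{1/8},\qquad \Lambda=C_8^{\rm id}/C_8^{\rm dd}. \tag{1}$$

This estimate assumes that the ring closes when inserting a molecule costs half the well depth. Their work leaves open whether the rings are true global minima and what law the evaporation energy follows beyond the computed sizes.

Two other lines of work are relevant. The buckling of a confined chain into a zigzag is well known for ions and dipoles [4,5]. Cartarius, Morigi and Minguzzi [6] argued, from simulations and a Landau expansion, that it is of first order for repulsions $r^{-s}$ with $s>2$. Separately, Hardin, Saff and Vlasiuk [7] found the limiting density and leading total energy of strongly repelling points in an external field on a compact set. Their theorem does not give the difference between consecutive ground-state energies, and it does not cover an unbounded domain or anisotropic, partly attractive forces.

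Here we determine the asymptotic evaporation energy of the model of Ref. [1], prove that its regular rings are global minima, and show that the asymptotic exponent in Eq. (1) must be replaced by $1/10$. All results concern minima of the potential energy, which are the quantities sought by basin hopping. Zero-point motion is not included.

## II. Physical properties of the system

The ion is fixed at the origin of $\mathbb R^p$, with $p=2$ unless stated otherwise. A molecule in a field $F$ has Stark energy $U(F)$ and dipole moment $d(F)=-U'(F)$. We assume that $d$ is continuous and bounded, and that near $F=0$ the function $U$ is smooth and even, with

$$U(F)=-C_4F^2+O(F^4),\qquad C_4>0 .$$

Both the rigid-rotor ground state and the fit used in Ref. [1] satisfy these assumptions.

With radially aligned dipoles $d_i=d(r_i^{-2})$, the potential of Ref. [1] is, in atomic units,

$$V=\sum_i v(r_i)+\sum_{i<j}\left[\frac{C_8^{\rm dd}}{R_{ij}^8}+V^{\rm dd}_{ij}\right],\qquad v(r)=\frac{C_8^{\rm id}}{r^8}+U(r^{-2}), \tag{2}$$

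$$V^{\rm dd}_{ij}=\frac{d_id_j}{R_{ij}^3}\left(\frac{3r_ir_j\sin^2\theta_{ij}}{R_{ij}^2}-2\cos\theta_{ij}\right).$$

Here $R_{ij}$ is the distance between two molecules and $\theta_{ij}$ is the angle they subtend at the ion. Note that $|V_{ij}^{\rm dd}|\le2|d_id_j|/R_{ij}^3$.

Let $E_n=\inf V$, with $E_0=0$. The evaporation energy is $\Delta_n=E_{n-1}-E_n$. The weak-field equilibrium distance and well depth are

$$r_e=(2C_8^{\rm id}/C_4)^{1/4},\qquad D_e=C_4^2/(4C_8^{\rm id}).$$

We keep $U$ and $C_8^{\rm dd}>0$ fixed, and vary $n$ and $\Lambda\ge\Lambda_0$, where $\Lambda_0>0$ is arbitrary. The letters $c,C$ denote positive constants independent of $n$ and $\Lambda$.

## III. Theoretical approach

### A. Control of the dipolar forces

Dipoles on a common ray attract, so we must first rule out local collapse. Write $\langle r\rangle=1+r$. For $0<t\le1$, call a configuration *$t$-separated* if $R_{ij}\ge t\langle r_i\rangle^{1/2}$ for all $i\ne j$. The next two lemmas hold for $p=2,3$ and are proved in Appendix A.

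**Lemma 1.** In a $t$-separated configuration,

$$\sum_{j\ne i}|V_{ij}^{\rm dd}|\le Ct^{-4}\langle r_i\rangle^{-5}. \tag{3}$$

For every $n$ a ground state exists and $\Delta_n>0$. All ground states are $t$-separated with a common $t$, and each of their molecules satisfies

$$\Delta_n\le-v(r_i)+C\langle r_i\rangle^{-5},\qquad r_i\ge c\,r_e . \tag{4}$$

**Lemma 2.** Fix $t$ and a closed ball $\mathcal B$ that does not contain the origin. As $\lambda\to\infty$, consider $t$-separated configurations of $O(\lambda^{p/2})$ molecules, of which $o(\lambda^{p/2})$ lie in $\lambda\mathcal B$. Then a molecule can be added in $\lambda\mathcal B$ whose interaction with the other molecules is $o(\lambda^{-4})$.

### B. The dense repulsive gas

The minimum of $\sum_{i\ne j}|x_i-x_j|^{-8}$ over $N$ points in the unit cube is asymptotic to $\mathcal C_pN^{1+8/p}$, with $0<\mathcal C_p<\infty$ [8]. We use the following case of Theorem 2.1 of Ref. [7].

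*Let $\Omega\subset\mathbb R^p$ be compact with positive volume, and let $f$ be continuous on $\Omega$. Suppose that $N$-point configurations in $\Omega$ minimize*

$$\sum_{i\ne j}|x_i-x_j|^{-8}+N^{8/p}\sum_if(x_i)$$

*up to $o(N^{1+8/p})$. Then their normalized counting measures converge weakly to the density $\{(L-f)_+/[(1+8/p)\mathcal C_p]\}^{p/8}$, where the constant $L$ is fixed by normalization.*

The triangular lattice gives the upper bound $\mathcal C_2\le3.4337\ldots$ [9]. Equality follows from the universal optimality of that lattice, for which a proof was recently announced [10]. We use this equality only to quote decimal prefactors. None of our theorems depends on it.

## IV. Results

The first result describes the whole evaporation curve. Put

$$\beta=\frac p8,\qquad g_p=\frac12\Big(1+\frac8p\Big)\mathcal C_p,\qquad b_p=\frac{|S^{p-1}|}{4}\Big(\beta+\frac12\Big)B\Big(\frac12,\beta+1\Big)g_p^{-\beta},$$

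where $B$ is the beta function, $|S^1|=2\pi$ and $|S^2|=4\pi$. Define $\bar\Delta_n\in(0,D_e)$ by

$$n=b_p\Lambda^{\beta}\int_{\bar\Delta_n/D_e}^1s^{-1-\beta}(1-s)^{\beta-1/2}\,ds . \tag{5}$$

**Theorem 1.** For the full potential (2) in dimension $p=2$ or $3$,

$$\frac{\Delta_n}{\bar\Delta_n}\to1\quad\text{and}\quad\frac{\Delta_{n+1}}{\Delta_n}\to1\qquad\text{as }n+\Lambda\to\infty .$$

The proof is in Appendix B. There is no fitted parameter, and in the plane $b_2\approx1.203$.

The theorem applies to each individual $n$, with no averaging over shells. Steps or oscillations of a given relative size therefore occur only in a bounded region of the $(n,\Lambda)$ plane. In this sense, the steps between the plateaus of Ref. [1] are a finite-size effect.

### A. The first plateau

Equation (1) was derived for a *reduced model*, in which $U=-C_4F^2$ and $V^{\rm dd}$ is neglected against the core. For this model we can identify ground states at finite parameter values. Define

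$$\sigma_s(n)=\frac12\sum_{k=1}^{n-1}\Big(2\sin\frac{\pi k}n\Big)^{-s}.$$

**Theorem 2.** Suppose that $18\sigma_8(n)+4\sigma_{10}(n)<\Lambda$. Then the ground state of the reduced model is unique up to rotation and relabeling. It is the regular $n$-gon centered on the ion with radius $r_e[1+\sigma_8(n)/\Lambda]^{1/4}$, and

$$E_n=-\frac{nD_e}{1+\sigma_8(n)/\Lambda}. \tag{6}$$

The proof is in Appendix C. The main example of Ref. [1] has $\Lambda=2000$. The sums $\sigma_s(n)$ increase with $n$, and $\sigma_8(10)<47.3$, $\sigma_{10}(10)<123.3$. The theorem therefore covers all $n\le10$ in that example, where basin hopping finds rings up to $n=12$. Over this range Eq. (6) gives the first plateau exactly, from $\Delta_1=D_e$ to $\Delta_{10}\approx0.863D_e$.

### B. The first magic number

We return to the full potential. By a *ring* we mean a regular polygon centered on the ion. Let $n_1$ be the largest integer such that a ring is a ground state for every $n\le n_1$.

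**Theorem 3.** There is a constant $\gamma_*$, independent of the molecule, with $5.83<\gamma_*<6.19$, such that the following hold for every $\eta>0$ and all sufficiently large $\Lambda$.

(a) If $n\le(\gamma_*-\eta)\Lambda^{1/10}$, the ground state is a ring, unique up to rotation and relabeling.

(b) If $(\gamma_*+\eta)\Lambda^{1/10}\le n\le7\Lambda^{1/10}$, no ring is a ground state.

(c) If $n\le6.28\Lambda^{1/10}$, there is a ring that is a strict local minimum modulo rotation.

In particular,

$$n_1=[\gamma_*+o(1)]\,\Lambda^{1/10}. \tag{7}$$

Appendix D contains the proof and a variational definition of $\gamma_*$.

The exponent has a simple origin. At spacing $a$, the negative transverse stiffness due to the neighbors is of order $C_8^{\rm dd}/a^{10}$. It overcomes the stiffness $32D_e/r_e^2$ of the well when $n\sim\Lambda^{1/10}$. By Theorem 1, the evaporation energy at that size is still $[1-o(1)]D_e$, so the half-depth assumption behind Eq. (1) fails for large $\Lambda$.

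Parts (b) and (c) show that the ring has a window of metastability, in line with the first-order scenario of Ref. [6].

The two laws are hard to distinguish for small clusters. At $\Lambda=2000$, the leading term of Eq. (7) lies between 12.4 and 13.3, close to the reported value 12. Equation (1) exceeds $6.19\Lambda^{1/10}$ only for $\Lambda\gtrsim10^6$, after which its ratio to $n_1$ grows without bound.

### C. Larger clusters and 3D geometries

For fixed interaction parameters and $n\to\infty$, the integral in Eq. (5) is asymptotic to $\beta^{-1}(\bar\Delta_n/D_e)^{-\beta}$. Theorem 1 then gives

$$\Delta_n\sim\frac{C_4^2}{4C_8^{\rm dd}}\left(\frac{8b_p}{p\,n}\right)^{8/p}. \tag{8}$$

In the plane this is approximately $134\,C_4^2/(C_8^{\rm dd}n^4)$. In three dimensions the decay is $n^{-8/3}$. The ionic core, the saturation of the dipole moment and the dipolar anisotropy all drop out. The repulsion limits the local density, but it does not limit the number of classically bound molecules.

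## V. Experimental considerations

The following estimate indicates where the classical results should apply. It is not part of the proofs. In the outer cluster the spacing is $a\sim(C_8^{\rm dd}r^4/C_4)^{1/8}$, and zero-point motion should be small as long as $\hbar^2/(ma^2)\ll C_4/r^4$, with $m$ the molecular mass. At fixed $m$ this condition fails at large $r$. Equation (8) is therefore relevant to heavy, strongly polarizable molecules over a finite range of sizes. In that range, the evaporation energy would measure the intermolecular core independently of the ionic one.

## VI. Conclusions and future work

We have obtained the asymptotic evaporation curve of ion-bound polar-molecule clusters in two and three dimensions. We have also proved that the regular rings are global minima up to a capacity that grows as $\Lambda^{1/10}$.

The constant $\gamma_*$ is determined here to about $\pm3\%$. Its exact value, the ground state just above $n_1$, rates of convergence, and the corresponding quantum results remain open.

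## Appendix A: Separation and insertion

*Proof of Lemma 1.* The assumptions on $U$ give

$$|d(r^{-2})|\le C\langle r\rangle^{-2},\qquad v(r)\ge-C\langle r\rangle^{-4},\qquad v(r)\ge C_8^{\rm id}r^{-8}-Cr^{-4}.$$

In a $t$-separated configuration, the balls of radius $t\langle r_j\rangle^{1/2}/2$ about the positions $x_j$ are disjoint. On the $j$th ball, $\langle|x|\rangle$ and $|x-x_i|$ are within a factor 2 of $\langle r_j\rangle$ and $R_{ij}$. Hence

$$\sum_{j\ne i}\frac{\langle r_j\rangle^{-2}}{R_{ij}^3}\le\frac C{t^p}\int_{|x-x_i|\ge t\langle r_i\rangle^{1/2}/2}\frac{\langle|x|\rangle^{-2-p/2}}{|x-x_i|^3}\,d^px .$$

The region $|x-x_i|>\langle r_i\rangle/2$ contributes at most $C\langle r_i\rangle^{-3}$ to the integral, because $2+p/2>p$. The rest contributes at most $Ct^{-1}\langle r_i\rangle^{-7/2}$ for $p=2$, and at most $C\langle r_i\rangle^{-7/2}\ln(\langle r_i\rangle^{1/2}/t)$ for $p=3$. This proves Eq. (3). For fixed $t$, the same packing argument gives

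$$\sum_j\langle r_j\rangle^{-2}\le C,\qquad\#\{j:r_j\le r\}\le C\langle r\rangle^{p/2}. \tag{A1}$$

Existence follows by induction on $n$. Adding a distant molecule to an $(n-1)$-molecule ground state changes the energy by $-C_4r^{-4}+O(r^{-5})<0$, so $E_n<E_{n-1}$. Each one-body and pair energy is bounded below and diverges at a collision. The terms involving a molecule that escapes to infinity have nonnegative lower limit, since its dipole moment tends to zero. An escape along a minimizing sequence would thus give $E_n\ge E_k$ for some $k<n$, which is impossible.

Removing molecule $i$ from a ground state leaves energy at least $E_{n-1}$. Therefore

$$\Delta_n+\sum_{j\ne i}\frac{C_8^{\rm dd}}{R_{ij}^8}\le-v(r_i)+\sum_{j\ne i}|V_{ij}^{\rm dd}|. \tag{A2}$$

Let $t=\min_{i\ne j}R_{ij}\langle r_i\rangle^{-1/2}$. If $t\le1$, apply Eqs. (A2) and (3) at an index $i$ attaining the minimum. This gives $t^{-8}\le C+Ct^{-4}$, so $t\ge c$. Equation (4) now follows from Eq. (A2) and the last lower bound on $v$. ∎

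*Proof of Lemma 2.* Comparing volumes, the ball concentric with $\lambda\mathcal B$ and of half its radius contains a point at distance at least $T\lambda^{1/2}$ from every molecule, where $T\to\infty$. Place the new molecule there.

The molecules in $\lambda\mathcal B$ are at least $c\lambda^{1/2}$ apart, so their cores contribute $O(T^{p-8}\lambda^{-4})$. The other cores contribute $O(\lambda^{p/2-8})$. Since $\langle r_j\rangle\le\langle r_i\rangle+R_{ij}$, the enlarged configuration is $t/2$-separated. By Eq. (3), the dipolar contribution is $O(\lambda^{-5})$. ∎

## Appendix B: Evaporation energy derivation

Set $\lambda=r_e+n^{2/p}$, which tends to infinity. It suffices to prove Theorem 1 along subsequences on which $n\lambda^{-p/2}\to\nu$ and $C_8^{\rm id}\lambda^{-4}\to A$. These limits are finite and not both zero. Uniformly away from the origin,

$$\lambda^4v(\lambda r)\to w(r)=Ar^{-8}-C_4r^{-4}.$$

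Define

$$\rho_\Delta=\left[\frac{(-w-\Delta)_+}{g_pC_8^{\rm dd}}\right]^{\beta},$$

and fix $\Delta>0$ by $\int\rho_\Delta=\nu$. If $\nu=0$, take $\Delta=\max(-w)$. We show that both $\lambda^4\Delta_n$ and $\lambda^4\bar\Delta_n$ tend to $\Delta$.

**Step 1: the cluster radius is at most $M\lambda$ for a constant $M$.** Suppose instead that the outermost radius $L$ satisfies $L/\lambda\to\infty$. Removing that molecule costs at most $CL^{-4}$. Lemma 2, at the scale $\lambda'=(\lambda L)^{1/2}$, lets us reinsert it with a gain of at least $c\lambda'^{-4}\gg L^{-4}$. This contradicts minimality. We enlarge $M$ so that $-w$ is positive and decreasing on $[M,\infty)$.

**Step 2: the density.** Assume $\nu>0$. Divide positions by $\lambda$, multiply energies by $\lambda^4$, and give each molecule the weight $\lambda^{-p/2}$. Along a subsequence, these measures converge to a measure $\mu$ of mass $\nu$. By separation and Eq. (A1), $\mu$ is absolutely continuous.

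Take $\Omega=\{\eta\le|x|\le2M\}$, with $\eta$ so small that $\mu(\Omega)>0$. Let $\omega$ be the set of the $N\sim\mu(\Omega)\lambda^{p/2}$ molecules in $\Omega$, and put

$$H(\omega)=C_8^{\rm dd}\lambda^{-4}\sum_{i<j}|x_i-x_j|^{-8}+\sum_iw(|x_i|).$$

By Eq. (3) and the positivity of the cores, the terms of the energy that involve $\omega$ sum to at least $H(\omega)-o(N)$.

Let $\omega^*$ minimize $H$ among $N$-point subsets of $\Omega$. Comparison with a grid shows that $\sum|x_i-x_j|^{-8}\le C\lambda^4N$ on $\omega^*$. Replace $\omega$ by the dilated set $(1+\tau)\omega^*$, with $\tau>0$ small. There are three errors to bound.

- The dilation raises $H$ by at most $C\tau N$.
- By Hölder's inequality, the internal dipolar energy is at most
$$C\lambda^{-3}\sum|x_i-x_j|^{-3}\le C\lambda^{-3}N^{5/4}(\lambda^4N)^{3/8}=o(N).$$
- The new molecules are at distance at least $\tau\eta$ from the inner ones. By Eq. (A1), the interaction between the two groups is $O(Nn\lambda^{-4}+N\lambda^{-1})=o(N)$.

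Since $\tau$ is arbitrary, minimality gives $H(\omega)\le H(\omega^*)+o(N)$.

Now apply the theorem of Sec. III B with $f=2w/[C_8^{\rm dd}\mu(\Omega)^{8/p}]$. It shows that $\mu$ has density $\rho_{\Delta'}$ on $\Omega$ for some constant $\Delta'$. This constant is positive because $\mu$ vanishes beyond $M$. It is independent of $\eta$ because the annuli are nested. Letting $\eta\to0$ and comparing masses gives $\Delta'=\Delta$.

**Step 3: a single molecule.** For $\nu>0$, let $r_+$ be the outer root of $w=-\Delta$. The limiting density is positive just inside $r_+$, so there are molecules whose scaled radii tend to $r_+$. Equation (4) gives $\limsup\lambda^4\Delta_n\le\Delta$.

Steps 1 and 2 also apply to the $(n-1)$-molecule ground states, with the same limit. Any fixed small ball just outside $r_+$ thus contains $o(\lambda^{p/2})$ of their molecules. Inserting a molecule there by Lemma 2, and letting the ball shrink toward radius $r_+$, gives $\liminf\lambda^4\Delta_n\ge\Delta$.

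For $\nu=0$, the upper bound follows directly from Eq. (4). The lower bound follows from Lemma 2 with a small ball at a minimum of $w$.

Thus $\lambda^4\Delta_n\to\Delta$. The same argument gives $\lambda^4\Delta_{n+1}\to\Delta$.

**Step 4: the closed form.** Let $v_0=C_8^{\rm id}r^{-8}-C_4r^{-4}$ and

$$\mathcal N(z)=\int\left[\frac{(-v_0-z)_+}{g_pC_8^{\rm dd}}\right]^\beta d^pr .$$

The function $r^{-p/2}$ is locally integrable, so dominated convergence gives $\lambda^{-p/2}\mathcal N(\lambda^{-4}z)\to\int\rho_z$ for each $z>0$. By monotonicity, $\lambda^4\mathcal N^{-1}(n)\to\Delta$.

To evaluate $\mathcal N$, substitute $(r_e/r)^4=1+k\xi$ with $k^2=1-z/D_e$:

$$\mathcal N(z)=\frac{|S^{p-1}|}4\Big(\frac\Lambda{g_p}\Big)^\beta k^{1+2\beta}\int_{-1}^1\frac{(1-\xi^2)^\beta\,d\xi}{(1+k\xi)^{1+2\beta}} .$$

Expansion in powers of $k$ shows that the integral equals $B(\frac12,\beta+1)\,{}_2F_1(\beta+\frac12,\beta+1;\beta+\frac32;k^2)$. This hypergeometric function is an incomplete beta function:

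$$k^{1+2\beta}\,{}_2F_1=\Big(\beta+\frac12\Big)\int_{1-k^2}^1s^{-1-\beta}(1-s)^{\beta-1/2}ds .$$

Hence $\mathcal N^{-1}(n)=\bar\Delta_n$, which completes the proof. ∎

## Appendix C: Global minimality of the ring

We start with an inequality for one pair. For $x\ge0$, real $y$, and $Q,\kappa>0$,

$$\frac Q{(x^2+y^2)^4}+8x+\kappa Qy^2\ge\min\left\{9Q^{1/9},\;5(\kappa/4)^{4/5}Q\right\}. \tag{C1}$$

At fixed $x^2+y^2$ the left side is concave in $x$, so it suffices to check $y=0$ and $x=0$. In each case the bound is the arithmetic–geometric mean inequality.

Take $\kappa=16$, for which $5\cdot4^{4/5}>15$, and let $Q=(1+u)(1+u')$ with $u,u'>-1$. We claim that

$$\min\{9Q^{1/9},15Q\}\ge9+u+u'-9(u^2+u'^2). \tag{C2}$$

For the second entry, put $s=u+u'$. The difference of the two sides is $6+14s+\frac{33}4s^2+\frac34(u-u')^2$, which is positive because $14^2<6\cdot33$.

For the first entry, put $\alpha=(1+u)^{1/9}-1$ and define $\alpha'$ likewise. Then $\alpha\ge u/9-8u^2/9$. For $u\ge0$ this follows from Taylor's theorem. For $u<0$ it follows from the binomial series, whose coefficients of order two and higher have absolute sum $8/9$. If $u,u'$ have the same sign, then $\alpha\alpha'\ge0$. Otherwise $\alpha\alpha'\ge uu'/9\ge-(u^2+u'^2)/18$. Inserting these bounds in $Q^{1/9}=1+\alpha+\alpha'+\alpha\alpha'$ proves Eq. (C2).

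*Proof of Theorem 2.* Use units $r_e=D_e=1$. Write $r_i^{-4}=\bar q(1+u_i)$ with $\sum u_i=0$. For each pair define

$$x=2\sin\frac{\theta_{ij}}2,\qquad y=2\sinh\Big(\frac12\ln\frac{r_i}{r_j}\Big),\qquad Q=(1+u_i)(1+u_j).$$

Then $R_{ij}^2=r_ir_j(x^2+y^2)$, and the energy is

$$V=\bar q^{\,2}\Big[n+\sum_iu_i^2+\frac1\Lambda\sum_{i<j}\frac Q{(x^2+y^2)^4}\Big]-2n\bar q . \tag{C3}$$

Moreover, $(u_i-u_j)^2=4Q\sinh^2[2\ln(r_i/r_j)]\ge16Qy^2$.

Label the molecules in angular order and put $\chi_k=2\sin(\pi k/n)$. The counterclockwise angles of the $n$ pairs $(i,i+k)$ sum to $2\pi k$. Concavity of the sine therefore gives $\sum_ix_{i,i+k}\le n\chi_k$.

Apply Eqs. (C1) and (C2) to $(x/\chi_k,y/\chi_k)$, sum over $i$, and use $\sum_i(u_i-u_{i+k})^2\le4\sum_iu_i^2$. The result is

$$\sum_i\left.\frac Q{(x^2+y^2)^4}\right|_{i,i+k}\ge n\chi_k^{-8}-(18\chi_k^{-8}+4\chi_k^{-10})\sum_iu_i^2 .$$

Summing over $k$ with weight $1/2$, the bracket in Eq. (C3) is at least

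$$n\Big(1+\frac{\sigma_8}\Lambda\Big)+\Big(1-\frac{18\sigma_8+4\sigma_{10}}\Lambda\Big)\sum_iu_i^2 .$$

Minimizing over $\bar q$ gives $V\ge-n/(1+\sigma_8/\Lambda)$. Equality requires $u_i=0$, equal angular gaps, and $\bar q=(1+\sigma_8/\Lambda)^{-1}$. That polygon attains the bound. ∎

## Appendix D: Magic number derivation

### 1. A straight channel

Consider distinct points $(x_i,y_i)$ with $x_i\le x_{i+1}$, $x_{i+m}=x_i+m$ and $y_{i+m}=y_i$, for any period $m$. For the pair $(i,i+k)$ write $X=x_{i+k}-x_i$ and $Y=y_{i+k}-y_i$. Set

$$h_i=x_{i+1}-x_i-1,\qquad\Phi=\sum_{i=1}^m\sum_{k\ge1}\left[(X^2+Y^2)^{-4}-k^{-8}\right].$$

Let $K_*$ be the least $K$ such that $K\sum y_i^2+\Phi\ge0$ for all these configurations. Thus $K_*$ is the weakest confinement for which the straight chain is a ground state. Define

$$\gamma_*=2\pi(16/K_*)^{1/10}. \tag{D1}$$

*Lower bound on $\gamma_*$.* Take $Q=1$ and $\kappa=4(9/5)^{5/4}$ in Eq. (C1). After scaling by $k$,

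$$G_k:=(X^2+Y^2)^{-4}-k^{-8}+8k^{-9}(X-k)\ge-\kappa k^{-10}Y^2 . \tag{D2}$$

The linear terms cancel in the sum over $i$, and $\sum_iY^2\le4\sum_iy_i^2$. Hence $K_*\le16(9/5)^{5/4}\zeta(10)$, which gives $\gamma_*>5.83$.

*Upper bound on $\gamma_*$.* Rescale lengths so that the confinement is $16y^2$ and the mean spacing is $a$. Then $K=16a^{10}$. The chain has energy $e(a)=\zeta(8)a^{-8}$ per particle. Choose $a$ so that the pressure $-e'(a)$ equals 7:

$$a=[8\zeta(8)/7]^{1/9}=1.01540\ldots,\qquad e(a)+7a=\tfrac{63}8a>7.996 .$$

The zigzag $(bj,(-1)^j\sqrt{0.15})$ with $b=0.635$ has energy per particle

$$e_z=2.4+\sum_{k\ \rm odd}(k^2b^2+0.6)^{-4}+\zeta(8)(2b)^{-8}<2.4+0.991+0.149 .$$

Thus $e_z+7b<7.985$.

In a period of $m$ particles and length $ma$, arrange $j$ consecutive particles in this zigzag and spread the rest evenly along the axis. The energy changes by

$$j\,[e_z+7b-e(a)-7a]+O(1)+O(j^2/m).$$

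This is negative for $j$ large and $m\gg j^2$. Hence $K_*>16a^{10}$, and $\gamma_*<2\pi/a<6.19$.

### 2. Confinement of the ground state

Use units $r_e=D_e=1$, and put $\ell=\Lambda^{-1/10}$ and $a=2\pi/n$. It suffices to prove Theorem 3 along sequences with $\ell\to0$ and $n\ell\to\gamma\in[0,7]$. In these units:

- The intermolecular core is $\ell^{10}R^{-8}$.
- On $r\ge c$, we have $v=(1-r^{-4})^2-1+O(\ell^{10})$, and likewise for its derivatives.
- The dipolar coupling has strength $\delta=8C_4/r_e^3=O(\ell^{15/2})$, with $C_4$ and $r_e$ here in atomic units.
- By Lemma 1, the dipolar energy of each molecule is $O(\ell^{5/2})$.

We use the standard device of moving one particle to a favorable empty site (cf. [9]). From the unit circle, delete all directions within an angle $a/4$ of a molecule. At least half the circle remains. On the remainder, the average of $\sum_jR_j^{-8}$ is at most $Cna^{-7}\le Ca^{-8}$. Moving molecule $i$ to a point where the sum is at most its average preserves separation and cannot lower the energy. Therefore

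$$(1-r_i^{-4})^2+\ell^{10}\sum_{j\ne i}R_{ij}^{-8}\le C(\ell^{10}a^{-8}+\ell^{5/2}). \tag{D3}$$

### 3. The case $\gamma=0$

The right side of Eq. (D3) is now $o(\ell^2)$. For any fixed $M$, every ground state eventually lies in the convex set

$$\mathcal P=\{\,|r_i-1|\le\ell,\ \ \theta_{i+1}-\theta_i\ge M\ell\,\},\qquad\theta_{n+1}=\theta_1+2\pi .$$

Let $\varphi(\theta,r,r')$ be the full pair energy. Put $x=2\sin(\theta/2)$ and $W=\ell^{10}x^{-10}+\delta x^{-5}$. On $\mathcal P$, the second derivatives of $\varphi$ are $O(W)$ and its third derivatives are $O(W/x)$. At $r=r'=1$,

$$\varphi=\ell^{10}x^{-8}+\delta'(x^{-3}+x^{-1}/4),$$

with a constant $\delta'\sim\delta$. Since $\partial_\theta^2x^{-s}\ge sx^{-s-2}$ for $s>0$, we obtain $\varphi_{\theta\theta}\ge cW$ throughout $\mathcal P$ once $M$ is large.

The Hessian of each pair is consequently at least

$$\tfrac c2W(d\theta_i-d\theta_j)^2-CW(dr_i^2+dr_j^2).$$

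Also $\sum_jW_{ij}\le CM^{-10}+o(1)$, whereas $v''\to32$. For large $M$, the potential is therefore strictly convex on $\mathcal P$ modulo rotation. Its unique minimizer is invariant under cyclic relabeling combined with a rotation, so it is a ring.

### 4. The case $\gamma>0$

Now $a$ is comparable to $\ell$, and Eq. (D3) gives $|r_i-1|\le Ca$ and $R_{ij}\ge ca$.

The angular gaps are also at most $Ca$. Indeed, some gap is at most $a$, so some molecule has repulsion energy at least $c\ell^2$. On the unit circle, in the middle of a gap of size $Ma$, its repulsion energy would be $O(\ell^2M^{-7})$. For large $M$ this move would lower the energy.

The energy of a ring is strictly convex in its radius near 1, with a minimum at $\rho=1+O(\ell^2)$. By symmetry, this ring is a critical point of $V$. Denote its energy by $V_{\rm ring}$, and set

$$x_i=\theta_i/a,\qquad y_i=(r_i-\rho)/a,\qquad K=16(2\pi/\gamma)^{10},\qquad S=\sum_i(h_i^2+y_i^2).$$

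We claim that, uniformly over configurations with $|h_i|,|y_i|\le C$ and $R_{ij}\ge ca$,

$$\frac{V-V_{\rm ring}}{\ell^{10}a^{-8}}=K\sum_iy_i^2+\Phi+o(1)\,S . \tag{D4}$$

The ring and the straight chain are both critical points. On each side we may therefore subtract from every term its first-order Taylor polynomial, and compare the remainders.

- *One-body terms.* The remainder is $[K+o(1)]y_i^2$, because $v''\to32$.
- *Pairs $(i,i+k)$ with $k\le k_0$.* On the compact set of allowed $(X,y_i,y_{i+k})$, the scaled pair energy converges in $C^2$ to $(X^2+Y^2)^{-4}$. Its dipolar part is $O(\ell^{5/2})$. The remainders thus differ by $o(1)[(X-k)^2+y_i^2+y_{i+k}^2]$. Near $(k,0,0)$ this follows from Taylor's theorem, and elsewhere from uniform convergence.
- *Pairs with $k_0<k\le n/2$.* For large $k_0$, separation and the bound on $y_i$ give $ck\le X\le n-ck$. The same holds along the segment to $(k,0,0)$. The second derivatives there are $O(k^{-10}+\ell^{5/2}k^{-5})$. Since $\sum_i(X-k)^2\le k^2\sum_ih_i^2$, these remainders total $O(k_0^{-2})S$. The terms of $\Phi$ with $k>k_0$ obey the same bound.

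Letting $\ell\to0$ and then $k_0\to\infty$ proves Eq. (D4).

*Proof of (a).* If $\gamma<\gamma_*$, then $K>K_*$, and

$$K\sum y_i^2+\Phi\ge(K-K_*)\sum y_i^2 .$$

On the allowed set, $G_1\ge c(X-1)^2-CY^2$. For small $|Y|$ this follows from the strict convexity of $X^{-8}$, and otherwise from boundedness. Together with Eq. (D2) for $k\ge2$, it gives

$$K\sum y_i^2+\Phi\ge c\sum h_i^2-C\sum y_i^2 .$$

A suitable weighted average of the two bounds is at least $c'S$, with $c'>0$. By Eq. (D4), a ground state must have $S=0$, so it is the ring.

*Proof of (b).* If $\gamma>\gamma_*$, then $K<K_*$, and some periodic pattern has $K\sum y_i^2+\Phi<0$. After a small perturbation, its abscissas are distinct. Wrap as many periods as possible around the ion, and fill the remaining $O(1)$ sites with the straight chain. The right side of Eq. (D4) is then at most $-cn+o(n)$, so this configuration has energy below $V_{\rm ring}$. By Eq. (D3), any ring that is a ground state has radius near 1, and hence energy at least $V_{\rm ring}$. No ring is therefore a ground state.

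*Proof of (c).* The quadratic part of $K\sum y_i^2+\Phi$ is

$$K\sum_iy_i^2+\sum_{i,k}\frac{36(X-k)^2-4Y^2}{k^{10}}\ge36\sum_ih_i^2+[K-16\zeta(10)]\sum_iy_i^2 .$$

For $\gamma\le6.28$ we have $K/16>1.005>\zeta(10)$. Applying Eq. (D4) to infinitesimal displacements shows that the Hessian of $V$ at the ring is positive definite modulo rotation. ∎
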